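\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Finiteness and $C^m$ convex extensions of $m$-jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Whitney jet of order $m$ on a compact convex subset of $\R^n$. For $m=2$ we prove that it has a convex $C^2$ extension if and only if it satisfies an explicit three-point inequality. For $3\le m<\infty$ and $n\ge2$ we prove that convex extendibility cannot be decided by testing a bounded number of points at a time, even for a polynomial on a cube. The same negative answer holds for $m=2$ and $n\ge4$ if nonconvex sets are allowed. We also show that the pointwise condition of Azagra and Mudarra always yields a convex extension of class $C^{m-2}$. This improves the known order $m-n-1$ and is best possible.
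\end{abstract}

\maketitle

\section{Introduction and main results}

Our subject is the following question. By an \emph{$m$-jet} on $E\subset\R^n$ we mean a family $(P_y)_{y\in E}$ of polynomials of degree at most $m$. A function of class $C^m$ \emph{extends} the jet if $P_y$ is its Taylor polynomial of order $m$ at each $y\in E$.

\begin{problem}\label{problem}
When does an $m$-jet on a compact set have a convex extension $F\in C^m(\R^n)$? Can this be decided, as in Whitney's theorem, by looking at a bounded number of points at a time?
\end{problem}

If convexity is not required, Whitney's theorem \cite{Whitney} says that an extension exists precisely when
$$
\partial^\alpha(P_x-P_y)(x)=o(|x-y|^{m-|\alpha|})\ \text{ as } |x-y|\to0, \text{ uniformly for } x,y\in E,\ |\alpha|\le m. \eqno(W^m)
$$
For $m=1$, Azagra and Mudarra solved Problem \ref{problem} in \cite{AM1}: one adds to $(W^1)$ the requirement that $P_x(x)\ge P_y(x)$ for all $x,y\in E$, with equality only if $P_x=P_y$. They treated arbitrary sets in \cite{AM2}, and Mudarra \cite{Mudarra} has recently obtained the sharp Lipschitz constant. The conditions just displayed involve only two points. The next definition makes the second part of Problem \ref{problem} precise, without prescribing the form that the conditions should take.

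\begin{definition}\label{Npoint}
An $m$-jet on $E$ is \emph{$N$-point extendible} if, for each $S\subset E$ with $\#S\le N$, its restriction to $S$ has a convex extension $F_S\in C^m(\R^n)$, and these extensions can be chosen to form a relatively compact subset of $C^m(\R^n)$. The topology is that of locally uniform convergence of the derivatives of order at most $m$.
\end{definition}

A jet with a convex extension is $N$-point extendible for every $N$. By \cite{AM1}, a $2$-point extendible $1$-jet on a compact set has a convex $C^1$ extension. Results of this type are called finiteness principles. They hold for interpolation by $C^m$ functions \cite{Fefferman}, by nonnegative $C^m$ functions \cite{FIL}, and by strongly convex $C^{1,1}$ functions \cite{Drake}.

Much less is known about Problem \ref{problem} for $m\ge2$, even on a compact \emph{convex} set $C$. Data with positive definite Hessians are covered by the work of Ghomi \cite{Ghomi} and Yan \cite{Yan}. For general data on $C$, Azagra and Mudarra \cite{AM3} introduced the necessary condition
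$$
D^2P_y(y+h)\ge-\omega(|h|)\,|h|^{m-2}I \quad\text{for some modulus $\omega$ and all } y\in C,\ |h|\le1. \eqno(CW^m)
$$
Here and below, a \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$. They proved that a Whitney jet of infinite order satisfying all of these conditions has a convex $C^\infty$ extension. For finite $m\ge n+3$ they deduced from $(W^m)$ and $(CW^m)$ the existence of a convex extension of class $C^{m-n-1}$, and they reached $C^{m-1}$ for finite intersections of ovaloids. They also showed that a loss of derivatives can really occur when $C$ has empty interior. They left the problem open for finite $m\ge2$, and we know of no later solution.

For $m=2$, condition $(CW^2)$ just says that the prescribed Hessians are positive semidefinite. One might guess that this is enough on a convex body. It is not, even on a disc.

\begin{example}\label{disc}
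Let $f(x,y)=x^4-6x^2y+6y^2$. Since $f_{yy}=12$ and $\det D^2f=-144y$, this polynomial is convex on $\{y\le0\}$. Let $C$ be the closed disc with center $(0,-1)$ and radius $1$, and suppose that $F\in C^2(\R^2)$ equals $f$ on $C$. As $y\to0^+$, the points $(0,y)$ and $(\pm\sqrt{3y},y)$ lie at distance $O(y)$ from $C$, so $F-f=o(y^2)$ at these points. Hence
$$
F(\sqrt{3y},y)+F(-\sqrt{3y},y)-2F(0,y)=-18y^2+o(y^2),
$$
and $F$ is not convex.
\end{example}

The obstruction is carried by segments which are much longer than their distance to $C$. This suggests asking that $(y,h)\mapsto P_y(y+h)$ be jointly convex up to an error $o(|h|^2)$. Our first theorem says that this is the right condition. We write $y_\lambda=(1-\lambda)y_0+\lambda y_1$, and likewise for other letters.

\begin{theorem}\label{order two}
Let $C\subset\R^n$ be compact and convex, and let $(P_y)_{y\in C}$ be a $2$-jet. The following statements are equivalent.
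\begin{itemize}
\item[$(i)$] The jet has a convex extension $F\in C^2(\R^n)$.
\item[$(ii)$] The jet is $3$-point extendible.
\item[$(iii)$] The jet satisfies $(W^2)$, and there is a modulus $\omega$ such that
\begin{equation}\label{three}
P_{y_\lambda}(y_\lambda+h_\lambda)\le(1-\lambda)\big(P_{y_0}(y_0+h_0)+\omega(|h_0|)|h_0|^2\big)+\lambda\big(P_{y_1}(y_1+h_1)+\omega(|h_1|)|h_1|^2\big)
\end{equation}
whenever $y_0,y_1\in C$, $|h_0|,|h_1|\le1$ and $\lambda\in[0,1]$.
\end{itemize}
In that case $F$ can be chosen of class $C^\infty$ on $\R^n\setminus C$.
\end{theorem}

We now have positive answers on convex sets for $m=1$, $m=2$ and $m=\infty$, and inequality \eqref{three} has an obvious analogue of order $m$. One would therefore expect a positive answer for the remaining orders. The opposite is true.

\begin{theorem}\label{higher order}
Let $n\ge2$ and $3\le m<\infty$, and let $C\subset\R^n$ be a closed cube. There is a polynomial $f$, convex on $C$, with the following properties.
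\begin{itemize}
\item[$(i)$] No convex function of class $C^{m-1,1}$ on a convex neighborhood of $C$ agrees with $f$ on $C$. In particular, $f_{|_C}$ has no convex $C^m$ extension.
\item[$(ii)$] For every $N$, the $m$-jet of $f$ on $C$ is $N$-point extendible. In fact the functions $F_S$, $\#S\le N$, can be taken uniformly bounded in $C^{m,1/8}(B)$ for each ball $B$.
\item[$(iii)$] The $(m+1)$-jet of $f$ satisfies $(CW^{m+1})$ on $C$.
\end{itemize}
\end{theorem}

It follows that the finiteness principle also fails for convex interpolation of function values.

\begin{corollary}\label{values}
Let $n\ge2$, $3\le m<\infty$, $N\in\N$ and $\Lambda>0$, and let $B$ be the open unit ball of $\R^n$. There are a finite set $E\subset B$ and a function $g:E\to\R$ such that:
\begin{itemize}
\item[$(i)$] on each subset of $E$ with at most $N$ points, $g$ agrees with a convex function whose $C^m(B)$ norm is at most $1$;
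\item[$(ii)$] every convex $F\in C^m(B)$ with $F_{|_E}=g$ has $\|F\|_{C^m(B)}>\Lambda$.
\end{itemize}
\end{corollary}

So, for $m\ge3$, a criterion of this kind must give up some smoothness. The next result determines how much is lost with the pointwise condition $(CW^m)$. The answer does not depend on the dimension.

\begin{theorem}\label{loss}
Let $4\le m<\infty$, let $C\subset\R^n$ be compact and convex, and let $(P_y)_{y\in C}$ satisfy $(W^m)$ and $(CW^m)$. Then there is a convex $F\in C^{m-2}(\R^n)$ with $\partial^\alpha F(y)=\partial^\alpha P_y(y)$ for all $y\in C$ and $|\alpha|\le m-2$.

If $n\ge2$, the class $C^{m-2}$ cannot be replaced by $C^{m-2,1}_{\rm loc}$, even when $C$ is a cube.
\end{theorem}

We next ask whether the convexity of $C$ matters in Theorem \ref{order two}. It does, and using more than three points does not help.

\begin{theorem}\label{nonconvex}
Let $n\ge4$ and $N\in\N$. There is a $2$-jet on a finite set $E\subset\R^n$ which has no convex $C^2$ extension, although each of its restrictions to at most $N$ points has a convex $C^\infty$ extension.
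\end{theorem}

Combining Theorems \ref{order two}, \ref{higher order} and \ref{nonconvex} with the case $m=1$ from \cite{AM1}, we obtain our answer to the second question of Problem \ref{problem}.

\begin{theorem}\label{main}
Let $m$ be a positive integer. Consider the assertion: ``there is an $N$ such that every $N$-point extendible $m$-jet has a convex $C^m$ extension''.
\begin{itemize}
\item[$(i)$] For jets on compact convex subsets of $\R^n$, $n\ge2$, it holds if and only if $m\le2$.
\item[$(ii)$] For jets on arbitrary compact subsets of $\R^n$, $n\ge4$, it holds if and only if $m=1$.
\end{itemize}
\end{theorem}

We do not treat $2$-jets on nonconvex sets in dimensions $2$ and $3$. Our negative results refer to Definition \ref{Npoint}; they do not exclude characterizations which use unboundedly many points.

The proof of Theorem \ref{order two} follows the scheme of \cite{AM1,AM2}. There one adds to a Whitney extension a penalty which is flat on the given set, and takes the convex envelope. The supremum of the prescribed tangent planes keeps the envelope from falling below the data, and a theorem of Kirchheim and Kristensen \cite{KK} makes it $C^1$. At order two, tangent planes no longer give a sufficient lower bound, and envelopes need not be $C^2$. We obtain the lower bound from \eqref{three}, by the argument of Hyers and Ulam \cite{HU}. We recover smoothness by averaging the envelope over balls whose radius is a convex function of the center.

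Both counterexamples rest on one observation. If the place where convexity degenerates moves from one line to the next, a small concavity can be repaired cheaply on each line, but not on all the lines in a smooth way.

Section 2 collects some auxiliary functions. Theorem \ref{order two} is proved in Sections 3 and 4, and the other results in Sections 5--7.

\section{Some auxiliary functions}

Let $C\subset\R^n$ be nonempty, compact and convex, and put $d(x)=\operatorname{dist}(x,C)$. This function is convex and $1$-Lipschitz. We fix a radial function $\rho\ge0$ of class $C^\infty$, supported in the unit ball, with $\int\rho=1$.

We will often use the following standard fact. Suppose that $w$ vanishes on $C$, is of class $C^k$ off $C$, and satisfies
\begin{equation}\label{flat}
D^jw(x)=o\big(d(x)^{k-j}\big)\quad\text{as } d(x)\to0^+,\qquad 0\le j\le k.
\end{equation}
Then $w$ is of class $C^k$, and its derivatives up to order $k$ vanish on $C$. Indeed, for $j<k$ the extension of $D^jw$ by zero is $o(d)$, so it has derivative zero at the points of $C$. The same holds with any closed set in place of $C$.

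\begin{lemma}\label{majorant}
Let $a\ge1$ and let $\omega$ be a modulus. There is a convex nondecreasing function $g:[0,\infty)\to[0,\infty)$, positive and $C^\infty$ on $(0,\infty)$, such that $g(t)\ge\omega(t)t^a$ and $g^{(j)}(t)=o(t^{a-j})$ as $t\to0^+$, for every $j\ge0$.
\end{lemma}

\begin{proof}
The function $g_0(t)=\int_0^{2t}(\omega(s)+s)s^{a-1}\,ds$ is convex and increasing, and $\omega(t)t^a\le g_0(t)=o(t^a)$. Take a $C^\infty$ probability density $\varphi$ supported in $[1,2]$, and set $g(0)=0$ and
$$
g(t)=\int g_0(ts)\varphi(s)\,ds=\frac1t\int g_0(s)\varphi(s/t)\,ds,\qquad t>0.
$$
By the first formula, $g$ is convex and increasing, and $g\ge g_0$. By the second, $g$ is smooth and $g^{(j)}(t)=O(t^{-j}g_0(2t))$.
\end{proof}

\begin{lemma}\label{gauge}
Let $a\ge1$ and let $\omega$ be a modulus. There is a convex function $\gamma:\R^n\to[0,\infty)$ which vanishes exactly on $C$, is $C^\infty$ off $C$, and satisfies $\gamma\ge\omega(d)d^a$ and $D^j\gamma=o(d^{a-j})$ as $d\to0^+$, for every $j\ge0$.
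\end{lemma}

\begin{proof}
We use Lieberman's regularized distance \cite{Lieberman}, whose construction we recall. The function
$$
\Theta(x,t)=\int d(x+tz/2)\rho(z)\,dz
$$
is jointly convex, and $\frac12$-Lipschitz in $t$. Hence the equation $t=\Theta(x,t)$ has a unique solution $t=\delta(x)$. The epigraph of $\delta$ is the set $\{\Theta(x,t)\le t\}$, so $\delta$ is convex. From $d(x)\le\Theta(x,t)\le d(x)+|t|/2$ we get $d\le\delta\le2d$.

For $t>0$ the function $\Theta$ is smooth, and $D^j\Theta=O(t^{1-j})$ for $j\ge1$ because $d$ is Lipschitz. Since $1-\partial_t\Theta\ge\frac12$, the implicit function theorem shows that $\delta$ is $C^\infty$ off $C$. Differentiating $\delta=\Theta(x,\delta)$ repeatedly gives $D^j\delta=O(d^{1-j})$. By the chain rule, $\gamma=g\circ\delta$ has the required properties, where $g$ is given by Lemma \ref{majorant}.
\end{proof}

The next lemma is a well known way of passing from a neighborhood of $C$ to $\R^n$; compare \cite{AM3,Ghomi,Yan}.

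\begin{lemma}\label{global}
Let $V$ be an open convex neighborhood of $C$. There are $\kappa\in C_c^\infty(V)$, equal to $1$ near $C$, and a convex $\nu\in C^\infty(\R^n)$, vanishing on $C$ with all its derivatives, with the following property. If $u\in C^2(V)$ is convex and $\Lambda\ge\sup\|D^2(\kappa u)\|$, then $\kappa u+\Lambda\nu$ is convex on $\R^n$.
\end{lemma}

\begin{proof}
Take any such $\kappa$. The set $K=\operatorname{supp}\kappa\setminus\operatorname{int}\{\kappa=1\}$ is compact and disjoint from $C$, so each of its points lies outside some closed ball $\overline B(p,R)\supset C$. Let $\theta\in C^\infty(\R)$ be convex, with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,\infty)$. The convex function $\theta(|x-p|^2-R^2)$ has a positive definite Hessian outside that ball. By compactness, some finite positive combination $\nu$ of these functions satisfies $D^2\nu\ge I$ on $K$. Off $K$, the function $\kappa u$ is locally equal to $u$ or to $0$.
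\end{proof}

For the counterexamples we fix an even function $\chi\in C^\infty_c((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{cutoffs}
For every $T\subset\R$ with $\#T\le N$ there are $\beta,\Psi\in C^\infty(\R)$ such that $0\le\beta\le1$, $\beta=0$ near $T$, and
$$
\Psi''\ge-1,\qquad 4\beta+\Psi''\ge3 .
$$
For each $j\ge0$, the functions $\beta^{(j)}$ and $\Psi^{(j)}$ are bounded by a constant depending only on $j$ and $N$.
\end{lemma}

\begin{proof}
Take an even smooth function $\varphi_1\ge0$, supported in $[-2,2]$, with $\varphi_1\ge4$ on $[-1,1]$. Take an even $\varphi_2\in C_c^\infty(\R\setminus[-2,2])$ with $0\le\varphi_2\le1/N$ and $\int\varphi_2=\int\varphi_1$. The moments of orders $0$ and $1$ of $\varphi_1-\varphi_2$ vanish, so $\varphi_1-\varphi_2=\psi''$ for some $\psi\in C_c^\infty(\R)$. Put
$$
\beta(t)=\prod_{\tau\in T}\big(1-\chi(t-\tau)\big),\qquad \Psi(t)=\sum_{\tau\in T}\psi(t-\tau).
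$$
Then $\Psi''\ge-1$. If $\beta(t)\ne1$, then $|t-\tau|<1$ for some $\tau\in T$, and so $\Psi''(t)\ge3$.
\end{proof}

\section{Necessity of Theorem \ref{order two}}

Clearly $(i)$ implies $(ii)$. Assume $(ii)$, and let $(F_S)$ be as in Definition \ref{Npoint}. The Hessians $D^2F_S$ are equicontinuous on the compact convex set $\{d\le1\}$. Taylor's formula applied to the functions $F_{\{x,y\}}$ gives $(W^2)$. Together with Lemma \ref{majorant}, it also provides a convex nondecreasing function $e(t)=o(t^2)$, independent of $S$, such that
$$
|F_S(y+h)-P_y(y+h)|\le e(|h|),\qquad y\in S,\ |h|\le1.
$$
Take $S=\{y_0,y_1,y_\lambda\}$. Since $F_S$ and $e(|\cdot|)$ are convex,
\begin{align*}
P_{y_\lambda}(y_\lambda+h_\lambda)&\le F_S(y_\lambda+h_\lambda)+e(|h_\lambda|)\\
&\le(1-\lambda)\big(P_{y_0}(y_0+h_0)+2e(|h_0|)\big)+\lambda\big(P_{y_1}(y_1+h_1)+2e(|h_1|)\big).
\end{align*}
This gives \eqref{three} with $\omega(t)=2\sup_{0<s\le t}e(s)/s^2$. Thus $(ii)$ implies $(iii)$.

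\section{Sufficiency of Theorem \ref{order two}}

Assume $(iii)$. By Whitney's theorem the jet has an extension $f\in C^2(\R^n)$, not necessarily convex. By Lemma \ref{majorant} there is a convex nondecreasing $e(t)=o(t^2)$ such that $e(t)\ge\omega(t)t^2$ and
\begin{equation}\label{taylor}
|f(y+h)-P_y(y+h)|\le e(|h|),\qquad y\in C,\ |h|\le1.
\end{equation}

\subsection{The convex envelope}

Let $U=\{d\le1\}$ and $\phi=3\,e\circ d$. The function $\phi$ is convex.

\begin{lemma}\label{envelope}
There is a convex function $u:U\to\R$ with $f\le u\le f+n\phi$.
\end{lemma}

\begin{proof}
Given $x_0,x_1\in U$, write $x_i=y_i+h_i$ with $y_i\in C$ and $|h_i|=d(x_i)$. We apply \eqref{taylor} at $y_0$, $y_1$ and $y_\lambda$, and use \eqref{three} and the convexity of $e(|\cdot|)$. The result is
\begin{equation}\label{twoterms}
f(x_\lambda)\le(1-\lambda)(f+\phi)(x_0)+\lambda(f+\phi)(x_1).
\end{equation}
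We claim that every convex combination of $k+1$ points of $U$ satisfies
\begin{equation}\label{jensen}
f\Big(\sum_{i=0}^k\lambda_ix_i\Big)\le\sum_{i=0}^k\lambda_i(f+k\phi)(x_i).
\end{equation}
For $k=1$ this is \eqref{twoterms}. For $k>1$, write the combination as $(1-\lambda_k)x'+\lambda_kx_k$ and apply \eqref{twoterms}. Then bound $f(x')$ by the induction hypothesis and $\phi(x')$ by convexity.

Let $u$ be the convex envelope of $f+n\phi$ on $U$. By Carath\'eodory's theorem \cite[Corollary 17.1.5]{Rockafellar}, $u(x)$ is the infimum of $\sum_{i=0}^n\lambda_i(f+n\phi)(x_i)$ over all representations of $x$ as a convex combination of $n+1$ points of $U$. So \eqref{jensen} gives $u\ge f$.
\end{proof}

\subsection{Averaging with a convex radius}

Consider the modulus $\omega_1(t)=\sup_{0<s\le t}e(2s)/s^2$. Let $r$ be the convex function given by Lemma \ref{gauge} for $a=1$ and the modulus $\omega_1^{1/4}$. Then $e(2d)\le\omega_1(d)d^2\le\omega_1(d)^{1/2}r^2$. Consequently, as $d\to0^+$,
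\begin{equation}\label{radius}
r=o(d),\qquad |Dr|\to0,\qquad r\,\|D^2r\|\to0,\qquad e(2d)=o(r^2).
\end{equation}
Choose $t_0\in(0,\frac12)$ so that $r\le d$ on $V=\{d<t_0\}$, and define
$$
F_0(x)=\int u\big(x+r(x)z\big)\rho(z)\,dz,\qquad x\in V.
$$

\begin{claim}
The function $F_0$ is convex on $V$ and of class $C^\infty$ on $V\setminus C$.
\end{claim}

\begin{proof}
The function $\Phi(x,t)=\int u(x+tz)\rho(z)\,dz$ is jointly convex on the convex set $\{d(x)+|t|<1\}$, and smooth where $t>0$. It is even in $t$, hence nondecreasing for $t\ge0$. Since $F_0(x)=\Phi(x,r(x))$ and $r$ is convex,
$$
F_0(x_\lambda)\le\Phi\big(x_\lambda,(1-\lambda)r(x_0)+\lambda r(x_1)\big)\le(1-\lambda)F_0(x_0)+\lambda F_0(x_1).
$$
Finally, $r$ is positive and smooth off $C$.
\end{proof}

\begin{claim}
The function $F_0$ belongs to $C^2(V)$ and extends the jet.
\end{claim}

\begin{proof}
On $C$ we have $F_0=u=f$, so it is enough to check \eqref{flat} for $F_0-f$, with $k=2$. Write $(F_0-f)(x)=\Phi_1(x,r(x))+\Phi_2(x,r(x))$, where
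$$
\Phi_1(x,t)=\int\big(f(x+tz)-f(x)\big)\rho(z)\,dz,\qquad \Phi_2(x,t)=t^{-n}\int(u-f)(\xi)\,\rho\Big(\frac{\xi-x}{t}\Big)d\xi .
$$

The function $\Phi_1$ is of class $C^2$. Since $\int z\rho(z)\,dz=0$, we have, uniformly for $x\in V$ as $t\to0^+$,
$$
\Phi_1=O(t^2),\qquad D\Phi_1=O(t),\qquad D^2\Phi_1=O(1),\qquad D_x^2\Phi_1=o(1).
$$
Hence $\Phi_1(x,r(x))$ is $O(r^2)$, its gradient is $O(r)$, and its Hessian is
$$
o(1)+O\big(|Dr|+|Dr|^2+r\|D^2r\|\big).
$$
By \eqref{radius} these are $o(d^2)$, $o(d)$ and $o(1)$, respectively.

On the ball $B(x,r(x))$, Lemma \ref{envelope} gives $0\le u-f\le3n\,e(2d(x))$. Differentiating the kernel, we find that
$$
(D^j\Phi_2)(x,r(x))=O\big(e(2d)r^{-j}\big)=o(r^{2-j}),\qquad j=0,1,2.
$$
By the chain rule and \eqref{radius}, the $j$-th derivative of $x\mapsto\Phi_2(x,r(x))$ is also $o(r^{2-j})$, and therefore $o(d^{2-j})$.
\end{proof}

Lemma \ref{global}, applied to $F_0$, now yields a convex $F\in C^2(\R^n)$ which extends the jet and is $C^\infty$ off $C$. This proves Theorem \ref{order two}. \qed

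\section{Proof of Theorem \ref{higher order}}

It suffices to treat one rectangle in $\R^2$. We can then add variables on which the functions do not depend, and make an affine change of coordinates. We will use the elementary implication
\begin{equation}\label{schur}
F_{yy}\ge1\quad\Longrightarrow\quad D^2F(v,v)\ge(F_{xx}-F_{xy}^2)\,v_1^2\quad\text{for all } v\in\R^2 .
\end{equation}

\subsection{The polynomial, and property $(iii)$}

Let $b=16m-34$, an even integer with $b\ge14$. Define
$$
q=y-x^{16},\qquad G=x^{b-8}q^2,\qquad H=x^{b+30}=x^{16m-4},
$$
$$
f(x,y)=y^2+\int_0^x(x-t)\,(G-H)(t,y)\,dt .
$$
Then $f_{xx}=G-H$, $f_{yy}\ge2$ and $|f_{xy}|\le2|x|^{b-7}(|q|+2x^{16})$. The last bound gives
$$
f_{xy}^2\le8x^{b-6}G+32x^{b-12}H.
$$
Consider the region $\Omega=\{|q|<x^{16}/2\}$, which is contained in $\{y>0\}$. Outside $\Omega$ we have $H\le4x^6G$. So we can fix $s\in(0,\frac12)$ such that, with $R=(-2s,2s)^2$,
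\begin{equation}\label{basic}
f_{xy}^2\le\tfrac18(G+H)\ \text{ on } R,\qquad 11H\le G\ \text{ on } R\setminus\Omega .
\end{equation}
We take $C=[-s,s]\times[-s,0]$.

By \eqref{schur} and \eqref{basic}, $D^2f\ge0$ on $R\setminus\Omega$. In particular $f$ is convex on $C$. On $R\cap\Omega$ we have $D^2f\ge-2H\,I$, where $H=O(y^{m-1/4})$ and $0<y\le d(x,y)$. Thus $D^2f\ge-o(d^{m-1})I$ near $C$, and $(CW^{m+1})$ follows from Taylor's formula.

\subsection{Property $(i)$}

Suppose that $F$ is convex and $C^{m-1,1}$ near $C$, and that $w=F-f$ vanishes on $C$. Then $w$ is of class $C^2$, and its derivatives up to order $m-1$ vanish on $C$. Hence
\begin{equation}\label{wsmall}
D^jw(x,y)=O(y^{m-j}),\qquad j=0,1,2,\quad |x|\le s,\quad y\to0^+.
\end{equation}
Put $\eta(x)=x^{16}$, $W(x)=w(x,\eta(x))$ and $Y(x)=w_y(x,\eta(x))$. Along the curve $y=\eta(x)$, the chain rule gives
$$
W''=w_{xx}+2\eta'w_{xy}+(\eta')^2w_{yy}+\eta''Y,\qquad Y'=w_{xy}+\eta'w_{yy}.
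$$
Eliminating $w_{xy}$, we obtain
\begin{equation}\label{identity}
w_{xx}=W''-2(\eta'Y)'+\eta''Y+(\eta')^2w_{yy}.
\end{equation}
By \eqref{wsmall}, $W=O(x^{16m})$ and $\eta'Y=O(x^{16m-1})$, while the last two terms of \eqref{identity} are $O(x^{16m-2})$. Integrating twice from $0$, we get
$$
\int_0^X(X-x)\,w_{xx}(x,\eta(x))\,dx=O(X^{16m})\qquad\text{as } X\to0^+.
$$
On the other hand, $G=0$ on the curve, so there $w_{xx}=F_{xx}+H\ge x^{16m-4}$. The integral is therefore at least a positive multiple of $X^{16m-2}$, a contradiction.

\subsection{Property $(ii)$}

Fix $N$, and let $S\subset C$ have at most $N$ points. Let $\beta,\Psi$ be given by Lemma \ref{cutoffs} for
$$
T=\{x^{-2}:(x,y)\in S,\ x\ne0\}.
$$
Fix $\zeta\in C_c^\infty((\frac14,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac12,\frac32]$. Let $\sigma\in(0,s)$ be a small number, to be chosen in terms of $m$ and $N$. For $x\neq0$ define
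$$
c(x)=x^b\,\chi(x/\sigma)\,\beta(x^{-2}),\qquad A(x,y)=\tfrac14x^{16m+2}\,\zeta(y/x^{16})\,\Psi(x^{-2}),
$$
and let both functions be zero for $x=0$. We consider
$$
u=u_S=f+cq^2+A\qquad\text{on}\qquad V=(-2s,2s)\times\big(-2s,\tfrac12(\sigma/2)^{16}\big).
$$
The set $V\subset R$ is an open convex neighborhood of $C$. In the rest of this subsection, implied constants depend on $m$ and $N$, but not on $S$ or $\sigma$. For $0<|x|<1$ and derivatives of order at most $m+1$, direct differentiation gives
\begin{equation}\label{bounds}
c^{(j)}=O(|x|^{b-3j}),\qquad \partial_x^i\partial_y^jA=O(|x|^{16m+2-3i-16j}).
\end{equation}
For the first estimate we have used that $1/\sigma\le1/|x|$ on the support of $\chi(x/\sigma)$.

\begin{claim}
The functions $u_S$ are uniformly bounded in $C^{m,1/8}(V)$, and $u_S$ has the same $m$-jet as $f$ on $S$.
\end{claim}

\begin{proof}
We have $b-3(m+1)=13m-37>0$. So \eqref{bounds} shows that $c$ is of class $C^{m+1}$, with uniform bounds, and that its derivatives up to that order vanish at $0$. Moreover, $c=0$ near the first coordinate of a point of $S$ whenever that coordinate is not zero. Hence $cq^2$ has null $m$-jet on $S$.

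The function $A$ vanishes for $y\le0$ and is smooth for $y>0$. On its support, $x^{16}$ is comparable to $y$. By \eqref{bounds}, $D^kA=O(y^{m-k+1/8})$ for $k\le m+1$. In view of \eqref{flat}, $A$ is of class $C^m$ and has null $m$-jet on $\{y\le0\}\supset S$.

It remains to compare $D^mA$ at two points with ordinates $y'\le y$, where $y>0$. If their distance is at least $y/2$, use the bound for $k=m$. Otherwise, use the bound for $k=m+1$ along the segment joining them. In both cases we get a uniform H\"older estimate with exponent $\frac18$.
\end{proof}

\begin{claim}
If $\sigma$ is small enough, then every $u_S$ is convex on $V$.
\end{claim}

\begin{proof}
By the definition of $V$, we have $|x|<\sigma/2$ on $V\cap\Omega$, and $|x|<\sigma$ on $V\cap\operatorname{supp}A$. So the points of $V$ with $|x|\ge\sigma$ lie outside $\Omega$, and at those points $D^2u=D^2f\ge0$. By continuity, we need only consider $0<|x|<\sigma$.

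We have
$$
(cq^2)_{xx}=c''q^2+4c'qq_x+2cqq_{xx}+2cq_x^2 .
$$
By \eqref{bounds}, the first term is $O(x^2G)$. The next two are $O(|x|^{b+12}|q|)=O(|x|\sqrt{GH})$. The last one equals $512\chi\beta H$, where we omit the arguments of the cutoff functions. Also $A_{xx}=\zeta\Psi''H+O(x^2H)$. Therefore
\begin{equation}\label{uxx}
u_{xx}=G+\big(512\chi\beta+\zeta\Psi''-1\big)H+O(\sigma)(G+H).
\end{equation}
On $V\cap\Omega$ we have $\chi=\zeta=1$, so the coefficient in parentheses is at least $2$ by Lemma \ref{cutoffs}. Off $\Omega$ it is at least $-2$, and there $G-2H\ge\frac34(G+H)$ by \eqref{basic}. In both cases \eqref{uxx} gives $u_{xx}\ge\frac12(G+H)$ for small $\sigma$.

Next,
$$
u_{xy}-f_{xy}=2c'q+2cq_x+A_{xy}=O\big(|x|^{b-3}|q|+|x|^{b+15}+|x|^{16m-17}\big).
$$
The square of this quantity is $O(|x|^b)(G+H)$. By \eqref{basic}, it follows that $u_{xy}^2\le\frac12(G+H)$ for small $\sigma$. Finally, $u_{yy}=f_{yy}+2c+A_{yy}\ge2-O(\sigma)\ge1$. The claim follows from \eqref{schur}.
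\end{proof}

Now apply Lemma \ref{global}. The set $V$, the functions $\kappa$ and $\nu$, and the number $\Lambda$ can all be chosen independently of $S$. The convex functions $F_S=\kappa u_S+\Lambda\nu$ have the right jets and are uniformly bounded in $C^{m,1/8}$ on each ball. By the Arzel\`a--Ascoli theorem they form a relatively compact subset of $C^m(\R^2)$. This proves Theorem \ref{higher order}. \qed

\subsection{Proof of Corollary \ref{values}}

Apply Theorem \ref{higher order} to a cube $C\subset B$. After multiplying $f$ by a positive constant, we may assume that $\|F_S\|_{C^m(B)}\le1$ whenever $\#S\le N$. Let $(E_k)_k$ be an increasing sequence of finite subsets of $C$ with dense union. Suppose that $f$ agreed on each $E_k$ with a convex function of $C^m(B)$ norm at most $\Lambda$. A subsequence of these functions would converge to a convex $C^{m-1,1}$ function equal to $f$ on $C$, which is impossible. So $E=E_k$ and $g=f_{|_E}$ work for some $k$. \qed

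\section{Proof of Theorem \ref{loss}}

As in \cite{AM3}, we add to a Whitney extension a flat function whose Hessian is large enough. The improvement comes from Lemma \ref{gauge}.

Let $f\in C^m(\R^n)$ extend the jet. By $(CW^m)$ and Taylor's formula, there is a modulus $\omega$ such that $D^2f\ge-\omega(d)d^{m-2}I$ on $V=\{d<1\}$. Let $\gamma$ be given by Lemma \ref{gauge} for $a=(m-2)/2\ge1$ and the modulus $\sqrt\omega$. Define
$$
\psi=\gamma^2w,\qquad\text{where}\qquad w(x)=|x|^2+8\sup_{\xi\in V}|\xi|^2 .
$$
By Leibniz's rule, $D^j\psi=o(d^{m-2-j})$ for every $j$. So $\psi$ is of class $C^{m-2}$ and has null $(m-2)$-jet on $C$. For $x\in V\setminus C$ and a unit vector $v$, the convexity of $\gamma$ gives
\begin{align*}
\partial_v^2\psi&\ge2w(\partial_v\gamma)^2+4\gamma\,\partial_v\gamma\,\partial_vw+2\gamma^2\\
&\ge\gamma^2\Big(2-\frac{2(\partial_vw)^2}{w}\Big)\ge\gamma^2\Big(2-\frac{8|x|^2}{w}\Big)\ge\gamma^2\ge\omega(d)d^{m-2}.
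\end{align*}
On $C$ we have $D^2f\ge0$ and $D^2\psi=0$. Hence $f+\psi$ is convex on $V$, and Lemma \ref{global} provides $F$.

For the last assertion, apply Theorem \ref{higher order} with $m-1\ge3$ in place of $m$. The resulting polynomial satisfies $(CW^m)$ on a cube, and its restriction to that cube has no convex extension of class $C^{m-2,1}_{\rm loc}$. \qed

\section{Proof of Theorem \ref{nonconvex}}

By adding variables we may assume that $n=4$. We write the points of $\R^4$ as $(z,v)$, with $z=(t,s)\in\R^2$ and $v\in\R^2$. For a symmetric $2\times2$ matrix $A$ we put $A[p]=\langle Ap,p\rangle$. A matrix function $A(z)$ will be called \emph{convex} if $z\mapsto A(z)[p]$ is convex for every $p\in\R^2$.

We first solve the analogous interpolation problem for convex matrix functions. We then pass to jets by means of the classical relation between the concavity of $A(z)^{-1}$ and the joint convexity of $A(z)[v]$; see for instance \cite{ALL}.

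\subsection{An almost convex path of matrices}

Let $L\ge8$ be an integer, and put $h=1/L$ and $t_i=ih$. Let $Q(t)$ be the matrix polynomial with $Q(0)=Q'(0)=0$ and
$$
Q''(t)[p]=(p_2-tp_1)^2-h^2p_1^2 .
$$
For a sequence of matrices we write $\Delta A_i=A_{i+1}-2A_i+A_{i-1}$.

\begin{lemma}\label{far}
There is an absolute constant $c_0>0$ with the following property. If $A_0,\dots,A_L$ are symmetric matrices and $\Delta A_i\ge0$ for $0<i<L$, then $\max_i\|A_i-Q(t_i)\|\ge c_0h^2$.
\end{lemma}

\begin{proof}
Let $p(t)=(1,t)$ and $R_i=A_i-Q(t_i)$. We have
$$
\Delta Q(t_i)[p(t_i)]=\int_{-h}^h(h-|\xi|)(\xi^2-h^2)\,d\xi=-\tfrac56h^4 ,
$$
and so $\Delta R_i[p(t_i)]\ge\frac56h^4$. Fix a smooth $\varphi\ge0$, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac13,\frac23]$. Put $Y_i=\varphi(t_i)\,p(t_i)\otimes p(t_i)$, so that $\Delta Y_i=O(h^2)$. At least $L/5$ of the points $t_i$ lie in $[\frac13,\frac23]$. Summation by parts therefore gives
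$$
\frac{Lh^4}{6}\le\sum_{i=1}^{L-1}\operatorname{tr}(Y_i\,\Delta R_i)=\sum_{i=1}^{L-1}\operatorname{tr}(\Delta Y_i\,R_i)\le O(Lh^2)\max_i\|R_i\|,
$$
with an absolute implied constant.
\end{proof}

On $N$ points, by contrast, an error of order $h^4$ is enough.

\begin{lemma}\label{near}
There is a constant $K_N$, independent of $h$, with the following property. For every $T\subset\R$ with $\#T\le N$ there is a convex $C^\infty$ matrix function $Q_T$ on $\R$ such that $\|Q_T(t)-Q(t)\|\le K_Nh^4$ for all $t\in T$.
\end{lemma}

\begin{proof}
Let $\ell=Mh$, with $M$ to be chosen. Apply Lemma \ref{cutoffs} to the set $T/\ell$, and define $c(t)=2h^2\beta(t/\ell)$ and $a(t)=h^2\ell^2\Psi(t/\ell)$. Writing $q=p_2-tp_1$, put
$$
Q_T(t)[p]=Q(t)[p]+c(t)q^2+a(t)p_1^2 .
$$
Then
$$
Q_T''(t)[p]=(1+c'')q^2-4c'p_1q+h^2(4\beta+\Psi''-1)p_1^2 .
$$
The last coefficient is at least $2h^2$. If $M$ is large enough in terms of $N$, then $|c''|\le\frac12$ and $|c'|\le h/2$. So the expression is at least $\frac12q^2-2h|p_1q|+2h^2p_1^2\ge0$. On $T$ we have $c=0$ and $|a|\le M^2h^4\sup|\Psi|$.
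\end{proof}

\subsection{Defining the data}

Let $J\ge2$ be an integer, to be chosen in terms of $N$, and take $L=2J^2$. For $0\le i\le L$, let $\sigma_i$ be $Jh$ times the remainder of $i$ modulo $J$. Then $0\le\sigma_i\le\frac12$. Define
$$
Z=\big\{(t_i,k+\sigma_i):\ 0\le i\le L,\ k\in\{-1,1,2\}\big\}.
$$
Distinct points of $Z$ are at distance at least $Jh$. Indeed, different values of $k$ give a vertical distance at least $\frac12\ge Jh$. For equal $k$ and $i\ne j$, either $|i-j|\ge J$ or $|\sigma_i-\sigma_j|\ge Jh$.

Put $\tau=c_0h^2/24$ and
$$
\Gamma(z)=Q(t)+\tau|z|^2I,\qquad z=(t,s)\in Z.
$$
Given $S\subset Z$ with $\#S\le N$, let $T$ be the set of first coordinates of its points. For $z=(t,s)\in\R^2$ set
$$
\Gamma_S(z)=Q_T(t)+\tau|z|^2I+\sum_{z'=(t',s')\in S}\chi\Big(\frac{|z-z'|}{Jh}\Big)\big(Q(t')-Q_T(t')\big).
$$
Then $\Gamma_S$ is $C^\infty$, and $\Gamma_S=\Gamma$ on $S$. By Lemma \ref{near}, the second directional derivatives of the sum are $O(NK_Nh^2/J^2)$, with an absolute implied constant. We fix $J$ so large that they have norm at most $2\tau=c_0h^2/12$. Then every $\Gamma_S$ is convex.

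Let $V=(-1,2)\times(-2,3)$, which contains $Z$. There are only finitely many sets $S$, so we can choose $\varepsilon>0$ such that $B_S=I-\varepsilon\Gamma_S$ is positive definite on $V$ for all of them. Our jet is defined on $E=Z\times\{0\}$ by
$$
P_{(z',0)}(z,v)=\tfrac12\big(I-\varepsilon\Gamma(z')\big)^{-1}[v],\qquad z'\in Z .
$$

\subsection{The restrictions to $N$ points extend}

The function
$$
(z,v)\longmapsto\tfrac12B_S(z)^{-1}[v]=\sup_{p\in\R^2}\big(\langle p,v\rangle-\tfrac12B_S(z)[p]\big)
$$
is of class $C^\infty$ on $V\times\R^2$. It is convex, being a supremum of convex functions, and it extends the jet on $S\times\{0\}$. Lemma \ref{global}, with $C=\operatorname{conv}(E)$, turns it into a convex $C^\infty$ extension defined on $\R^4$.

\subsection{The whole jet does not extend}

Suppose that a convex $F\in C^2(\R^4)$ extends the jet. Its tangent plane at any point of $E$ is zero, so $F\ge0$. By convexity $F=0$ on $\operatorname{conv}(Z)\times\{0\}$, and hence $\nabla F=0$ there too. Let $A(z)=D_v^2F(z,0)$. The function
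$$
A(z)[v]=\lim_{\lambda\to0}2\lambda^{-2}F(z,\lambda v)
$$
is jointly convex on $\operatorname{conv}(Z)\times\R^2$. It follows that
$$
b(z,p)=\sup_{v\in\R^2}\big(2\langle p,v\rangle-A(z)[v]\big)\in[0,\infty]
$$
is concave in $z$. If $b(z,\cdot)$ is finite everywhere, then $A(z)$ is invertible and $b(z,p)=A(z)^{-1}[p]$. At such points we define $\widetilde\Gamma(z)=(I-A(z)^{-1})/\varepsilon$. This matrix function satisfies the convexity inequality on collinear triples of its domain, and $\widetilde\Gamma=\Gamma$ on $Z$.

Fix $i$, and put $s_1=1+\sigma_i$ and $s_2=2+\sigma_i$. The point $(t_i,s_1)\in Z$ lies strictly between $(t_i,0)$ and $(t_i,s_2)$. By concavity $b((t_i,0),\cdot)$ is finite, so $A_i=\widetilde\Gamma(t_i,0)$ is well defined. Since $s_2-s_1=1$, $s_1\le\frac32$ and $|z|^2\le8$ on $Z$, the same triple gives
$$
A_i\ge s_2\Gamma(t_i,s_1)-s_1\Gamma(t_i,s_2)\ge Q(t_i)-12\tau I .
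$$
The point $(t_i,0)$ lies between $(t_i,-1+\sigma_i)$ and $(t_i,s_1)$, so we also have $A_i\le Q(t_i)+8\tau I$. Therefore
$$
\|A_i-Q(t_i)\|\le12\tau=\tfrac12c_0h^2,\qquad 0\le i\le L.
$$
But convexity along the line $s=0$ gives $\Delta A_i\ge0$ for $0<i<L$. This contradicts Lemma \ref{far}, and Theorem \ref{nonconvex} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{AM1} D. Azagra and C. Mudarra, \emph{Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$}, Proc. London Math. Soc. 114 (2017), 133--158.

\bibitem{AM2} D. Azagra and C. Mudarra, \emph{Global geometry and $C^1$ convex extensions of $1$-jets}, Anal. PDE 12 (2019), 1065--1099.

\bibitem{AM3} D. Azagra and C. Mudarra, \emph{Smooth convex extensions of convex functions}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 84.

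\bibitem{Drake} M. K. Drake, \emph{Finiteness principles for smooth convex functions}, Adv. Math. 449 (2024).

\bibitem{Fefferman} C. Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. 161 (2005), 509--577.

\bibitem{FIL} C. Fefferman, A. Israel and G. K. Luli, \emph{Interpolation of data by smooth nonnegative functions}, Rev. Mat. Iberoam. 33 (2017), 305--324.

\bibitem{Ghomi} M. Ghomi, \emph{The problem of optimal smoothing for convex functions}, Proc. Amer. Math. Soc. 130 (2002), 2255--2259.

\bibitem{HU} D. H. Hyers and S. M. Ulam, \emph{Approximately convex functions}, Proc. Amer. Math. Soc. 3 (1952), 821--828.

\bibitem{KK} B. Kirchheim and J. Kristensen, \emph{Differentiability of convex envelopes}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 725--728.

\bibitem{Lieberman} G. M. Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. 117 (1985), 329--352.

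\bibitem{Mudarra} C. Mudarra, \emph{The sharp Whitney extension theorem for convex $C^1$ Lipschitz functions}, preprint, arXiv:2602.05642 (2026).

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Whitney} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Yan} M. Yan, \emph{Extension of convex function}, J. Convex Anal. 21 (2014), 965--987.

\end{thebibliography}

\end{document}
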